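\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\va}{\varphi}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The overlap of the Alfv\'en continua]{Instability of a flowing plasma column: mathematical analysis of the overlap of the Alfv\'en continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional incompressible ideal MHD equations linearized at a cylindrical equilibrium with flow. Under a non-degeneracy condition, we prove that an overlap of the forward and backward Alfv\'en continua always produces growing modes. It follows that no axial magnetic field, however strong, stabilizes a differential rotation between two cylinders, and that no sheared axial flow stabilizes a Z pinch.
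\end{abstract}

\maketitle

\section{Introduction}

Let $(r,\theta,z)$ be cylindrical coordinates. We study an ideal incompressible plasma in the domain $\{r_1<r<r_2\}$, where $0\le r_1<r_2<\infty$ and $r_1=0$ stands for the solid cylinder. Its density $R$, velocity $U$, magnetic field $H$ and total pressure $P$ obey
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\pa_tR+U\cdot\nabla R=0,\\
R(\pa_tU+U\cdot\nabla U)-H\cdot\nabla H+\nabla P=0,\\
\pa_tH+U\cdot\nabla H-H\cdot\nabla U=0,\\
\nabla\cdot U=\nabla\cdot H=0,\qquad U_r=H_r=0\ \text{ on the walls}.
\end{array}\right.
\end{equation}
Any five profiles $\rho,\Omega,v,g,b$ depending only on $r$ give a steady state
\[
R_s=\rho,\qquad U_s=r\Omega\,e_\theta+v\,e_z,\qquad H_s=rg\,e_\theta+b\,e_z,\qquad P_s'=rG,
\]
where $G=\rho\Omega^2-g^2$. With $D_t=\pa_t+U_s\cdot\nabla$, a small perturbation $(\varrho,V,B,p)$ solves
\begin{equation}\label{lin}
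\left\{\begin{array}{l}
D_t\varrho+V\cdot\nabla\rho=0,\\
\rho(D_tV+V\cdot\nabla U_s)+\varrho\,U_s\cdot\nabla U_s-H_s\cdot\nabla B-B\cdot\nabla H_s+\nabla p=0,\\
D_tB+V\cdot\nabla H_s-H_s\cdot\nabla V-B\cdot\nabla U_s=0,\\
\nabla\cdot V=\nabla\cdot B=0,\qquad V_r=B_r=0\ \text{ on the walls}.
\end{array}\right.
\end{equation}
An \emph{unstable mode} with wave numbers $(m,k)\in\mathbb Z\times\mathbb R$ is a nonzero solution $(\varrho,V,B)$ whose cylindrical components are $e^{i(m\theta+kz-\omega t)}$ times functions in $L^2(r\,dr)$, with $\Im\omega>0$. The mode has axial period $\ell$ if $k\in(2\pi/\ell)\mathbb Z$.

Two long-standing questions concern the existence of such modes.

The first is about rotation in an axial field. For constant density and a uniform field, Velikhov \cite{Ve} and Chandrasekhar \cite{Ch} showed that axisymmetric modes cannot grow if $\Omega^2$ increases outwards, or if the field is strong enough. When both conditions fail one meets the magnetorotational instability, which is central to the theory of accretion disks \cite{BH}. We refer to \cite{HG,LWW} for further axisymmetric results. The question is whether either condition gives stability in three dimensions. Non-axisymmetric modes have been found, numerically and by formal asymptotics, for particular profiles with outwardly decreasing $\Omega$; see Ogilvie and Pringle \cite{OP}, Curry and Pudritz \cite{CP}, Khalzov et al.\ \cite{KISV}, and Goedbloed and Keppens \cite{GK}. The last two works are the closest to ours. In \cite{KISV} the computed threshold decreases as $m$ grows, and in \cite{GK} the instability is attributed to an overlap of the Alfv\'en continua. We know of no theorem that covers general profiles.

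The second is about the Z pinch, $\Omega=b=0$. At rest it is unstable \cite{Ka}; see \cite{BGT,Bi} for rigorous treatments. Shumlak and Hartman \cite{SH} proposed to stabilize it with a sheared axial flow, and Arber and Howell \cite{AH} found residual growth in their computations. The subject has recently been revisited by Crews and Turner \cite{CT}. Computations reach only finitely many profiles and wave numbers, so they leave open whether some choice of current and flow removes all unstable modes.

For planar equilibria the mathematical theory is more developed. Stern \cite{St} proved stability when the flow is sub-Alfv\'enic. Zhai, Zhang and Zhao \cite{ZZZ} reduced the resolvent problem to a Sturmian equation with leading coefficient $(W_+-c)(W_--c)$, where $W_\pm$ are the two Alfv\'en speeds. From the behavior of the resolvent at the real axis, they showed that the meeting of the two continuous spectra creates a magnetic island. Damping in other planar regimes is studied in \cite{RWZ,LMZZ,Li}.

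Here we carry the idea of \cite{ZZZ} to the cylinder and to continua that overlap. In this setting the interaction of the two branches creates unstable eigenvalues, and both questions have negative answers for \eqref{mhd}.

Fix a real number $\ka\ne0$, which will be the ratio $k/m$, and put
\begin{gather*}
u=\Omega+\ka v,\qquad F=g+\ka b,\qquad W_\pm=u\pm|F|/\sqrt\rho,\\
\cH(r,c)=\rho(u-c)^2-F^2=\rho\,(W_+-c)(W_--c).
\end{gather*}
The ranges of $W_+$ and $W_-$ are the forward and backward Alfv\'en continua. We use the following conditions, with extrema taken over $[r_1,r_2]$.
\begin{itemize}
\item[1.] Regularity, $(\mathbf R)$: the five profiles are smooth on $[r_1,r_2]$, and $\rho>0$.
\item[2.] Separation, $(\mathbf S)$: $\max W_-<\min W_+$.
\item[3.] Overlap, $(\mathbf O)$: $\min W_+<\max W_-$.
\item[4.] Non-degeneracy, $(\mathbf N)$: for at least one of the two values $c_0=\min W_+$ and $c_0=\max W_-$, every zero $r$ of $\cH(\cdot,c_0)$ satisfies $r>0$, $F(r)\neq0$ and $G(r)\ne0$.
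\end{itemize}
Condition $(\mathbf S)$ is the strict form of Stern's condition in a moving frame: it says that $\sqrt\rho\,|u-c_*|<|F|$ for some constant $c_*$.

\begin{theorem}\label{main}
Let $\ka\ne0$ and assume $(\mathbf R)$.

1. If $(\mathbf S)$ holds, then for all large $m$ there is no unstable mode with wave numbers $(m,\ka m)$.

2. If $(\mathbf O)$ and $(\mathbf N)$ hold, then for every sufficiently large integer $m$ there is an unstable mode with wave numbers $(m,\ka m)$. Its frequency $\omega=mc$ satisfies
\[
\frac1{Cm}\le|\Re c-c_0|\le\frac Cm,\qquad 0<\Im c\le C_Km^{-K}\quad\text{for every }K\in\mathbb N.
\]
\end{theorem}

\begin{theorem}\label{mri}
Assume $(\mathbf R)$, $r_1>0$ and $v=g=0$, and suppose that $b$ has no zero. If $\Omega$ is not constant, then for every $\ell>0$ there are infinitely many unstable modes of axial period $\ell$. For constant density, \eqref{lin} is free of unstable modes if and only if $\Omega$ is constant.
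\end{theorem}

\begin{theorem}\label{zpinch}
Assume $(\mathbf R)$, $r_1=0$ and $\Omega=b=0$, and suppose that $g$ has no zero in $(0,r_2]$. Then for every axial flow $v$ and every $\ell>0$ there are infinitely many unstable modes of axial period $\ell$.
\end{theorem}

\begin{remark}
Theorem \ref{mri} places no condition on the sign of $\Omega'$ or on the size of $b$. Thus neither of the axisymmetric stability conditions of Velikhov and Chandrasekhar survives in three dimensions.
\end{remark}

\begin{remark}
Suppose that $r_1>0$, that $G$ has no zero, and that $F$ has at most one zero $r_s$. Then $(\mathbf O)$ implies $(\mathbf N)$. Indeed, one of the two choices of $c_0$ differs from $u(r_s)$, and for that choice $\cH(r_s,c_0)\ne0$. In this class Theorem \ref{main} decides the stability of short waves, except when $\min W_+=\max W_-$. The planar problem of \cite{ZZZ} lies exactly on this borderline.
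\end{remark}

\begin{remark}
Let $r_1>0$, $v=b=0$ and $0<|g|<\sqrt\rho\,|\Omega|$. Theorem \ref{main} gives unstable modes as soon as
\[
\min\big(\Omega+|g|/\sqrt\rho\big)<\max\big(\Omega-|g|/\sqrt\rho\big).
\]
In particular, a Keplerian flow with any sufficiently weak, nowhere vanishing azimuthal field is unstable. This is the setting of \cite{OP}.
\end{remark}

\begin{remark}
The results concern the linearized, incompressible, ideal equations. The modes of Theorem \ref{main} grow very slowly, and we do not claim that they are the fastest ones. Theorem \ref{zpinch} excludes complete stabilization. It is compatible with the suppression of individual modes such as the $m=1$ kink.
\end{remark}

\begin{remark}
The proof uses a forward wave trapped just below $\min W_+$. Its frequency lies in the backward continuum, whose wave action has the opposite sign. That such a resonance should be unstable is a known principle; see \cite{Gr,CPV} for Schr\"odinger equations and \cite{HF} for MHD. We do not compute the coupling. Instead we apply the minimum principle to the resolvent, adapting the passage from quasimodes to resonances in \cite{SV,TZ}. For this reason we need no monotonicity of $W_\pm$, and the critical layers may be degenerate and arbitrarily many.
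\end{remark}

\section{Reduction to the Sturmian equation}

Following Frieman and Rotenberg \cite{FR}, let $\xi$ be divergence free and tangent to the walls, and write
\begin{equation}\label{disp}
\varrho=-\xi\cdot\nabla\rho,\qquad V=D_t\xi-\xi\cdot\nabla U_s,\qquad B=H_s\cdot\nabla\xi-\xi\cdot\nabla H_s .
\end{equation}
The first and third equations of \eqref{lin} then hold identically, and the second becomes
\begin{equation}\label{fr}
\rho D_t^2\xi-(H_s\cdot\nabla)^2\xi+(\xi\cdot\nabla)\nabla P_s+\nabla p=0 .
\end{equation}
Every mode with $\Im\omega\ne0$ has the form \eqref{disp}. To see this, put $\sigma=m\Omega+kv-\omega$, which never vanishes. The relation
\[
V=i\sigma\xi-(r\Omega'e_\theta+v'e_z)\xi_r
\]
is invertible and gives $\nabla\cdot V=i\sigma\nabla\cdot\xi$. The first and third equations of \eqref{lin} determine $\varrho$ and $B$ uniquely from $V$.

Let $J\xi=e_z\times\xi$ and $\Phi=mg+kb$. On modes, $D_t=i\sigma+\Omega J$ and $H_s\cdot\nabla=i\Phi+gJ$. Also $(\xi\cdot\nabla)\nabla P_s=-GJ^2\xi+rG'\xi_re_r$. Hence \eqref{fr} reads
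\begin{equation}\label{vec}
(\rho\sigma^2-\Phi^2)\xi-2i(\rho\Omega\sigma-g\Phi)J\xi-rG'\xi_re_r=\nabla p .
\end{equation}

Now let $m\ge1$, $k=\ka m$ and $\omega=mc$, and set
\[
\hbar=\frac1m,\qquad E=1+\ka^2r^2,\qquad a=\frac rE .
\]
The divergence free fields are parametrized by two functions $(\chi,\eta)$ of $r$:
\[
\xi_r=\frac\chi r,\qquad \xi_\theta=i\Big(\frac{\hbar\chi'}E+\ka\sqrt a\,\eta\Big),\qquad
\xi_z=i\Big(\frac{\hbar\ka r\chi'}E-\frac\eta{\sqrt{rE}}\Big).
\]
We identify $\xi$ with $(\chi,\eta)$. Then
\[
r|\xi|^2=e(\xi):=\hbar^2a|\chi'|^2+\frac{|\chi|^2}r+|\eta|^2 .
\]
Let $X$ be the Hilbert space of pairs with $\|\xi\|^2=\int_{r_1}^{r_2}e(\xi)\,dr<\infty$ and $\chi(r_1)=\chi(r_2)=0$. If $r_1=0$, the condition at $r_1$ follows from finiteness of the norm. We write
\[
\|\xi\|_S^2=\int_Se(\xi)\,dr,\qquad |\chi|_2=\|\chi\|_{L^2(dr)} .
\]
Then $|\chi|_2\le\sqrt{r_2}\,\|\xi\|$. For fixed $m$ the map $\xi\mapsto\chi$ is compact from $X$ to $L^2(dr)$, by Rellich's theorem and the bound $\int_{r<\delta}|\chi|^2dr\le\delta\|\xi\|^2$.

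Pair \eqref{vec} with $\tilde\xi=(\tilde\chi,\tilde\eta)\in X$, divide by $m^2$, and integrate the term containing $(\chi\overline{\tilde\chi})'$ by parts. This shows that \eqref{vec} is equivalent to $\fp_c(\xi,\tilde\xi)=0$ for all $\tilde\xi\in X$, where
\begin{equation}\label{form}
\fp_c(\xi,\tilde\xi)=\int_{r_1}^{r_2}\Big[\cH\Big(\hbar^2a\chi'\overline{\tilde\chi'}+\frac{\chi\overline{\tilde\chi}}r+\eta\overline{\tilde\eta}\Big)
+\hbar^2q\,\chi\overline{\tilde\chi}-\hbar\beta\big(\chi\overline{\tilde\eta}+\eta\overline{\tilde\chi}\big)\Big]dr
\end{equation}
and
\[
T=\rho\Omega(u-c)-gF,\qquad \beta=2\ka\sqrt a\,T,\qquad q=\Big(\frac{2T}E-G\Big)' .
\]
Where $\cH\neq0$, the equations are $\eta=\hbar\beta\chi/\cH$ and the Sturmian equation
\begin{equation}\label{sturm}
(a\cH\chi')'=\Big(\frac{m^2\cH}r+q-\frac{\beta^2}{\cH}\Big)\chi .
\end{equation}
This is the classical Hain--L\"ust equation with flow \cite{Ha,BIB}. The terms $q$ and $\beta^2/\cH$ have no counterpart in the planar equation of \cite{ZZZ}.

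Define $P(c)$ on $X$ by $\langle P(c)\xi,\tilde\xi\rangle=\fp_c(\xi,\tilde\xi)$. It is a quadratic polynomial in $c$, whose coefficients are self-adjoint and bounded uniformly in $m$. \emph{Unstable modes correspond to nonzero elements of $\ker P(c)$ with $\Im c>0$.} Conjugating $\chi$ and $\eta$ maps $\ker P(c)$ onto $\ker P(\bar c)$.

Below, $c$ stays in a bounded set, and $C$ denotes constants independent of $m$ and $c$ unless we say otherwise. From \eqref{form},
\begin{equation}\label{lot}
\Big|\fp_c(\xi,\xi)-\int\cH\,e(\xi)\,dr\Big|\le C\hbar\,|\chi|_2\|\xi\| .
\end{equation}
For real $x$ let $\dot\fp_x(\xi)=\pa_x\fp_x(\xi,\xi)$. Since $\fp_c(\xi,\xi)$ is a quadratic polynomial in $c$ with real coefficients,
\begin{equation}\label{action}
\Im\fp_{x+i\ep}(\xi,\xi)=\ep\,\dot\fp_x(\xi),\qquad
\Big|\dot\fp_x(\xi)-\int2\rho(x-u)e(\xi)\,dr\Big|\le C\hbar\|\xi\|^2 .
\end{equation}
For $\va\in C^1([r_1,r_2])$ we write $\va\xi$ for the pair $(\va\chi,\va\eta)$. This operation is bounded on $X$, uniformly in $m$. For real $\va$,
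\begin{equation}\label{comm}
\fp_c(\va\xi,\tilde\xi)-\fp_c(\xi,\va\tilde\xi)=\hbar^2\int a\cH\va'\big(\chi\overline{\tilde\chi'}-\chi'\overline{\tilde\chi}\big)dr .
\end{equation}
The right side is at most $C\hbar\|\xi\|_{\operatorname{supp}\va'}\|\tilde\xi\|$ in modulus.

\begin{lemma}\label{fred}
Let $m\ge1$ and $\Im c\ne0$. If $\ker P(c)=\{0\}$, then $P(c)$ is invertible.
\end{lemma}

\begin{proof}
In this proof $C$ depends on $m$ and $c$. Since $\cH$ has no zero, we may test with $\xi/\overline\cH$. This gives
\[
\big|\fp_c(\xi,\xi/\overline{\cH})-\|\xi\|^2\big|\le C|\chi|_2\|\xi\|,
\]
so $\|\xi\|\le C(\|P(c)\xi\|+|\chi|_2)$. By compactness of $\xi\mapsto\chi$, the range of $P(c)$ is closed. It is dense, because $P(c)^*=P(\bar c)$ is injective.
\end{proof}

\section{The homogeneous Sturmian equation}

In Sections 3 and 4 we assume $(\mathbf R)$, $(\mathbf O)$ and $(\mathbf N)$, with $c_0=\min W_+$. At a zero of $\cH(\cdot,c_0)$ we have $\sqrt\rho\,(u-c_0)=\pm F$, so $T=F(\pm\sqrt\rho\,\Omega-g)$. Therefore $(\mathbf N)$ implies
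\begin{equation}\label{beta}
r>0\quad\text{and}\quad\beta(r,c_0)\ne0\qquad\text{whenever }\cH(r,c_0)=0 .
\end{equation}
By $(\mathbf N)$ there is no point with $u=c_0$ and $F=0$. By compactness there is thus $\tau>0$ such that
\begin{equation}\label{tau}
W_-\le c_0-\tau\ \text{ on }\{u\le c_0+3\tau\},\qquad W_+\ge c_0+\tau\ \text{ on }\{u\ge c_0-3\tau\}.
\end{equation}
For $s>0$ put
\[
S_s=\{r:\ u(r)\le c_0+s\tau\},\qquad Z_s=\{r:\ |u(r)-c_0|\le s\tau\}.
\]
The set $Z_3$ acts as a barrier: $\cH(\cdot,c_0)\le-\rho\tau^2$ there.

\subsection{Absence of embedded eigenvalues}

\begin{proposition}\label{noemb}
There is $\delta_0>0$ such that $\ker P(x)=\{0\}$ for all real $x$ with $|x-c_0|<\delta_0$ and all $m\ge1$.
\end{proposition}

\begin{proof}
The function $W_-$ is less than $c_0$ at a minimum point of $W_+$. By $(\mathbf O)$ it exceeds $c_0$ somewhere. So for $x$ near $c_0$ the closed set $N=\{r:\cH(r,x)=0\}$ is not empty. By \eqref{beta} and compactness, $r>0$ and $\beta\neq0$ on $N$.

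Let $P(x)\xi=0$. We may take $\chi$ and $\eta$ real. Let $I$ be a component of $(r_1,r_2)\setminus N$, and let $r_*\in N$ be one of its endpoints. On $I$ the function $\chi$ solves \eqref{sturm}. Put
\[
\Pi=a\cH\chi',\qquad Y=\Pi^2+a\beta^2\chi^2 .
\]
When we differentiate $Y$, the terms containing $1/\cH$ cancel, and
\[
Y'=2\Big(\frac{m^2\cH}r+q\Big)\Pi\chi+(a\beta^2)'\chi^2 .
\]
Near $r_*$ the factor $a\beta^2$ is bounded below, so $|Y'|\le C(m)Y$. By Gronwall's inequality, either $Y$ vanishes identically near $r_*$ in $I$, or it is bounded below there by a positive constant. On the other hand,
\[
e(\xi)\ge\hbar^2a|\chi'|^2+|\eta|^2=\frac{\hbar^2\,Y}{a\cH^2},\qquad|\cH|\le C|r-r_*| .
\]
The second alternative would make $\|\xi\|$ infinite. Hence $\chi=0$ on $I$, by uniqueness for \eqref{sturm}.

Testing with $(0,\tilde\eta)$ gives $\cH\eta=\hbar\beta\chi$ almost everywhere. So $\chi=0$ almost everywhere on $N$ as well, and $\chi\equiv0$. The equations now reduce to $\cH\eta=\beta\eta=0$. Since $\cH$ and $\beta$ have no common zero, $\eta=0$.
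\end{proof}

\subsection{The trapped waves}

We remove the backward continuum by passing to the closed subspace
\[
X_+=\big\{\xi\in X:\ \chi=\eta=0\ \text{a.e. on }\{u\ge c_0-\tau\}\big\}.
\]
Let $P_+(c)$ be the operator on $X_+$ defined by $\fp_c$. For $|x-c_0|\le\tau/2$ and large $m$, \eqref{action} gives
\begin{align}
\dot\fp_x(\xi)&\ge C^{-1}\|\xi\|^2&&\text{for }\xi\in X_+,\label{pos}\\
\dot\fp_x(\xi)&\le C\|\xi\|_{S_1}^2-C^{-1}\|\xi\|^2&&\text{for }\xi\in X.\label{neg}
\end{align}
In particular,
\begin{equation}\label{imbd}
\|P_+(x+i\ep)\xi\|\ge C^{-1}\ep\|\xi\|\qquad\text{for }\xi\in X_+,\ \ep>0 .
\end{equation}
If $c_0-\tau/2\le x\le c_0$, then on $S_3$ we have $W_+-x\ge c_0-x$ and $x-W_-\ge\tau/2$. By \eqref{lot}, every $\xi$ supported in $S_3$ therefore satisfies
\begin{equation}\label{gar}
\fp_x(\xi,\xi)\le-C^{-1}(c_0-x)\|\xi\|^2+C\hbar\,|\chi|_2\|\xi\| .
\end{equation}
This applies to all $\xi\in X_+$.

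\begin{proposition}\label{trap}
For all large $m$ there are real numbers $x_L<c_1<x_R$, with
\[
c_0-C\hbar\le x_L,\qquad x_R\le c_0-C^{-1}\hbar,
\]
that have the following properties.

1. The kernel of $P_+(c_1)$ is not trivial.

2. Let $\cR=\{x+i\ep:\ x_L\le x\le x_R,\ 0<\ep\le\hbar^2\}$, and let $\Gamma\subset\cR$ be the union of its top side and its two vertical sides. Then
\[
\|P_+(c)\xi\|\ge C^{-1}\hbar^2\|\xi\|\qquad\text{for }c\in\Gamma,\ \xi\in X_+ .
\]
\end{proposition}

We need two lemmas.

\begin{lemma}\label{test}
There is $\lambda\in(0,1)$ such that, for all large $m$, some $\xi\in X_+$ satisfies $\fp_{c_0-\lambda\hbar}(\xi,\xi)>0$.
\end{lemma}

\begin{proof}
Let $W_+(r_0)=c_0$. Then $r_0>0$ and $\beta(r_0,c_0)\ne0$ by \eqref{beta}, and $u(r_0)<c_0-3\tau$ by \eqref{tau}. We work on one side of $r_0$ that lies in $[r_1,r_2]$, and write $y=|r-r_0|$.

Let $0<\lambda<1/3$ and $x=c_0-\lambda\hbar$. For $\lambda\hbar\le y\le\hbar$ and large $m$ we have
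\[
|\cH(r,x)|\le K_0y,\qquad|\beta(r,x)|\ge C^{-1},
\]
where $K_0$ and $C$ do not depend on $\lambda$. On this interval set
\[
\chi=\sin\frac{\pi\log(y/\hbar)}{\log\lambda},\qquad\eta=-\frac{\hbar\beta\chi}{K_0y},
\]
and extend both functions by zero. Then $\xi\in X_+$. Using $\cH\ge-K_0y$ in \eqref{form}, we get
\[
\hbar^{-2}\fp_x(\xi,\xi)\ge\int\Big[\frac{\beta^2\chi^2}{K_0y}-K_0ay\,(\chi')^2-\frac{K_0y\chi^2}{\hbar^2r}+q\chi^2\Big]dy .
\]
We have $\int\chi^2y^{-1}dy=\frac12|\log\lambda|$ and $\int y(\chi')^2dy=\pi^2/(2|\log\lambda|)$. The last two terms contribute $O(1)$. So the right side is at least $C^{-1}|\log\lambda|-C$, which is positive for small $\lambda$.
\end{proof}

We fix this $\lambda$ from now on.

\begin{lemma}\label{count}
There is a subspace $X'\subset X_+$ of codimension $n\le Cm$ such that
\[
\fp_x(\xi,\xi)\le-C^{-1}\hbar\|\xi\|^2\qquad\text{for }\xi\in X',\ c_0-\tau/2\le x\le c_0-\lambda\hbar/2 .
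\]
\end{lemma}

\begin{proof}
By \eqref{gar} it suffices to arrange $|\chi|_2\le\delta\|\xi\|$ on $X'$, for a small fixed $\delta$. Let $r'=\max(r_1,\delta^2/2)$. Then $\int_{r_1}^{r'}|\chi|^2dr\le\frac12\delta^2\|\xi\|^2$.

Divide $[r',r_2]$ into at most $C(\delta')m$ intervals of length at most $\delta'\hbar$, and let $X'$ consist of the $\xi\in X_+$ for which $\chi$ vanishes at their endpoints. Poincar\'e's inequality gives
\[
\int_{r'}^{r_2}|\chi|^2dr\le(\delta'\hbar)^2\int_{r'}^{r_2}|\chi'|^2dr\le\frac{(\delta')^2}{\min_{[r',r_2]}a}\,\|\xi\|^2 .
\]
It remains to take $\delta'$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trap}]
By \eqref{gar} there is $\Lambda>1$ such that $P_+(x_L)\le-\hbar$ at $x_L=c_0-\Lambda\hbar$. For $x_L\le x\le c_0-\lambda\hbar/2$, let $\mu_1(x)\ge\mu_2(x)\ge\cdots$ be the min-max values of the self-adjoint operator $P_+(x)$, counted from the top. They are continuous, and \eqref{pos} gives
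\begin{equation}\label{slope}
\mu_j(x')-\mu_j(x)\ge C^{-1}(x'-x)\qquad\text{for }x'>x .
\end{equation}
By Lemma \ref{count}, $\mu_{n+1}(x)\le-C^{-1}\hbar$. The spectrum of $P_+(x)$ above this level therefore consists of eigenvalues, namely those of $\mu_1(x),\dots,\mu_n(x)$ that exceed it.

{\bf Proof of 1.} We have $\mu_1(x_L)<0$, and $\mu_1(c_0-\lambda\hbar)>0$ by Lemma \ref{test}. Take for $c_1$ the zero of $\mu_1$ between these two points.

{\bf Proof of 2.} Each $\mu_j$ has at most one zero. So $[c_0-\lambda\hbar,\,c_0-\lambda\hbar/2]$ contains an open interval of length $\lambda\hbar/(2n+2)\ge C^{-1}\hbar^2$ on which no $\mu_j$ vanishes. Let $x_R$ be its midpoint. By \eqref{slope}, $|\mu_j(x_R)|\ge C^{-1}\hbar^2$ for $j\le n$.

Thus $\|P_+(x)\xi\|\ge C^{-1}\hbar^2\|\xi\|$ for $x=x_L$ and $x=x_R$. For these two values,
\[
\|P_+(x+i\ep)\xi\|\ge(C^{-1}\hbar^2-C\ep)\|\xi\| .
\]
Together with \eqref{imbd}, this proves the bound on the vertical sides. On the top side it is \eqref{imbd} with $\ep=\hbar^2$.
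\end{proof}

\section{The inhomogeneous Sturmian equation}

We now study the equation $P(c)\xi=f$ for $c$ in the closure $\overline\cR$ of the rectangle. Throughout, $m$ is large.

\subsection{Estimates across the barrier}

\begin{proposition}\label{decouple}
Let $K\in\mathbb N$.

1. Suppose that $c\in\overline\cR$, $0<\delta\le1$, and $\|P_+(c)\zeta\|\ge\delta\|\zeta\|$ for all $\zeta\in X_+$. Then
\[
\|\xi\|_{S_1}\le C_K\delta^{-1}\big(\|P(c)\xi\|+\hbar^K\|\xi\|\big)\qquad\text{for }\xi\in X .
\]

2. There is $\zeta\in X_+$ with $\frac12\le\|\zeta\|\le C$ and $\|P(c_1)\zeta\|\le C_K\hbar^K$.
\end{proposition}

Let $(X_*,P_*)$ denote either $(X,P)$ or $(X_+,P_+)$. By \eqref{comm}, if $\va\in C^1$ is real, $\xi\in X_*$, $\tilde\xi\in X$ and $\va\tilde\xi\in X_*$, then
\begin{equation}\label{loc}
|\fp_c(\va\xi,\tilde\xi)|\le C\big(\|P_*(c)\xi\|+\hbar\|\xi\|_{\operatorname{supp}\va'}\big)\|\tilde\xi\| .
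\end{equation}

\begin{lemma}\label{barrier}
For $c\in\overline\cR$, $\xi\in X_*$ and $K\in\mathbb N$,
\[
\|\xi\|_{Z_2}\le C_K\big(\|P_*(c)\xi\|+\hbar^K\|\xi\|\big).
\]
\end{lemma}

\begin{proof}
Let $2\le s<s'\le3$. Choose a smooth real function $\va$ of $u(r)$ that equals $1$ near $Z_s$ and is supported in $Z_{s'}$. Since $|c-c_0|\le C\hbar$, we have $\Re\cH\le-C^{-1}$ on $Z_3$. By \eqref{lot}, and by \eqref{loc} with $\tilde\xi=\va\xi$,
\[
\|\va\xi\|^2\le-C\Re\fp_c(\va\xi,\va\xi)\le C\big(\|P_*(c)\xi\|+\hbar\|\xi\|_{Z_{s'}}\big)\|\va\xi\| .
\]
Hence $\|\xi\|_{Z_s}\le C(\|P_*(c)\xi\|+\hbar\|\xi\|_{Z_{s'}})$, with $C$ depending on $s$ and $s'$. Apply this $K$ times, with $s'=s+1/K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decouple}]
Let $\va_0$ be a smooth real function of $u(r)$ that equals $1$ for $u\le c_0-\frac74\tau$ and $0$ for $u\ge c_0-\frac54\tau$. Then $\va_0X\subset X_+$ and $\operatorname{supp}\va_0'\subset Z_2$.

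{\bf Proof of 1.} Use \eqref{loc} with $X_*=X$ and $\tilde\xi\in X_+$. This gives
\[
\delta\|\va_0\xi\|\le\|P_+(c)\va_0\xi\|\le C\big(\|P(c)\xi\|+\hbar\|\xi\|_{Z_2}\big).
\]
Since $\|\xi\|_{S_1}\le\|\va_0\xi\|+\|\xi\|_{Z_2}$, the claim follows from Lemma \ref{barrier}.

{\bf Proof of 2.} Take $\xi_1\in\ker P_+(c_1)$ with $\|\xi_1\|=1$, and put $\zeta=\va_0\xi_1$. Lemma \ref{barrier} gives $\|\xi_1\|_{Z_2}\le C_K\hbar^K$. The difference $\xi_1-\zeta$ is supported in $Z_2$, so $\|\zeta\|\ge\frac12$ for large $m$. Now use \eqref{loc} with $X_*=X_+$ and arbitrary $\tilde\xi\in X$.
\end{proof}

\subsection{The behavior of the resolvent near the real axis}

\begin{proposition}\label{harm}
Suppose that $P(c)$ is invertible for every $c\in\cR$. Then, for all $f\in X$ and $c\in\cR$,
\[
w(c):=\Im\big\langle P(c)^{-1}f,f\big\rangle\ge-C\hbar^{-2}\|f\|^2 .
\]
\end{proposition}

If $c=x+i\ep$ and $\xi=P(c)^{-1}f$, then $\langle\xi,f\rangle=\overline{\fp_c(\xi,\xi)}$. By \eqref{action} and \eqref{neg},
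\begin{equation}\label{w}
w(c)=-\ep\,\dot\fp_x(\xi)\ge\ep\big(C^{-1}\|\xi\|^2-C\|\xi\|_{S_1}^2\big).
\end{equation}
We first examine the bottom side of $\cR$, with $m$ fixed.

\begin{lemma}\label{bottom}
Under the hypothesis of Proposition \ref{harm},
\[
\liminf_{\cR\ni c\to x}w(c)\ge0\qquad\text{for every }x\in[x_L,x_R].
\]
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$ and points $c^{(j)}\to x$ in $\cR$ with $w(c^{(j)})\le-\delta$. By \eqref{w}, the norms of $P(c^{(j)})^{-1}f$ tend to infinity, and the normalized vectors $\xi_j=(\chi_j,\eta_j)$ satisfy
\[
\|\xi_j\|=1,\qquad\|\xi_j\|_{S_1}\ge C^{-1},\qquad\|P(x)\xi_j\|\to0 .
\]
Every weak limit point of $(\xi_j)$ lies in $\ker P(x)$, which is trivial by Proposition \ref{noemb}. By compactness, $|\chi_j|_2\to0$.

Choose a smooth real function $\va$ of $u(r)$ that equals $1$ near $S_1$ and is supported in $S_3$. By \eqref{comm},
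\[
|\fp_x(\va\xi_j,\va\xi_j)|\le C\big(\|P(x)\xi_j\|+|\chi_j|_2\big)\to0 .
\]
Since $x<c_0$, inequality \eqref{gar} yields $\|\va\xi_j\|\to0$. This contradicts $\|\xi_j\|_{S_1}\ge C^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harm}]
Let $c\in\Gamma$ and $\xi=P(c)^{-1}f$. By Proposition \ref{trap} we may apply part 1 of Proposition \ref{decouple} with $\delta=C^{-1}\hbar^2$ and $K=3$. We obtain
\[
\|\xi\|_{S_1}\le C\hbar^{-2}\|f\|+C\hbar\|\xi\| .
\]
Insert this in \eqref{w}. For large $m$ the term $\hbar^2\|\xi\|^2$ is absorbed, and since $\ep\le\hbar^2$,
\[
w(c)\ge-C\ep\hbar^{-4}\|f\|^2\ge-C\hbar^{-2}\|f\|^2\qquad\text{on }\Gamma .
\]
The function $w$ is continuous on $\cR$ and harmonic in its interior. Lemma \ref{bottom} controls it on the rest of the boundary. The minimum principle completes the proof.
\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
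{\bf Proof of 1.} This is the classical argument of \cite{FR,St}. Choose $c_*$ with $\max W_-<c_*<\min W_+$. Then $\cH(\cdot,c_*)\le-C^{-1}$. By \eqref{lot}, for large $m$ we have $\fp_{c_*}(\xi,\xi)<0$ for all $\xi\ne0$. The real quadratic polynomial $c\mapsto\fp_c(\xi,\xi)$ has a positive leading coefficient and takes a negative value, so both of its roots are real. Hence $\ker P(c)=\{0\}$ when $\Im c\ne0$.

{\bf Proof of 2.} Replacing $(\Omega,v,c)$ by $(-\Omega,-v,-c)$ leaves \eqref{form} unchanged and replaces $W_\pm$ by $-W_\mp$. Eigenvalues occur in conjugate pairs. We may therefore assume that $c_0=\min W_+$.

Let $m$ be large, and suppose that $\ker P(c)=\{0\}$ for all $c\in\cR$. By Lemma \ref{fred}, $P(c)$ is invertible on $\cR$. Take $\zeta$ from part 2 of Proposition \ref{decouple} with $K=3$, and put
\[
c_2=c_1+i\hbar^3\in\cR,\qquad f=P(c_2)\zeta .
\]
Then $\|f\|\le\|P(c_1)\zeta\|+C\hbar^3\le C\hbar^3$, so Proposition \ref{harm} gives
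\[
w(c_2)\ge-C\hbar^4 .
\]
On the other hand, $P(c_2)^{-1}f=\zeta$ belongs to $X_+$. By \eqref{action} and \eqref{pos},
\[
w(c_2)=-\hbar^3\,\dot\fp_{c_1}(\zeta)\le-C^{-1}\hbar^3 .
\]
These two bounds are incompatible for large $m$.

So $P(c)\xi=0$ for some $c=x+i\ep\in\cR$ and some $\xi\ne0$. Formula \eqref{disp} turns $\xi$ into an unstable mode. The bounds on $\Re c$ come from the definition of $\cR$.

Finally, $\dot\fp_x(\xi)=0$ by \eqref{action}, so $\|\xi\|\le C\|\xi\|_{S_1}$ by \eqref{neg}. In view of \eqref{imbd}, part 1 of Proposition \ref{decouple} applies with $\delta=C^{-1}\ep$. It gives $\|\xi\|\le C_K\ep^{-1}\hbar^K\|\xi\|$, that is, $\ep\le C_K\hbar^K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mri}]
Here $u=\Omega$, $F=\ka b$ and $G=\rho\Omega^2$. Let $M=\max|b|/\sqrt\rho$, and suppose that $\Omega$ is not constant. For small $\ka>0$ we have $2\ka M<\max\Omega-\min\Omega$, so $(\mathbf O)$ holds.

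At least one of $\min\Omega$ and $\max\Omega$ is nonzero. Call it $\Omega_*$, and take $c_0=\min W_+$ or $c_0=\max W_-$ accordingly. Then $|c_0-\Omega_*|\le\ka M$, and every zero $r$ of $\cH(\cdot,c_0)$ satisfies
\[
|\Omega(r)-\Omega_*|\le2\ka M .
\]
Thus $G(r)\neq0$ if $\ka$ is small, and $(\mathbf N)$ holds. Choose such a $\ka$ in $(2\pi/\ell)\mathbb Q$. Then $\ka m\in(2\pi/\ell)\mathbb Z$ for infinitely many $m$, and Theorem \ref{main} provides the modes.

Now let $\rho$ and $\Omega$ be constant, and let $(m,k)$ be arbitrary. Then $G'=0$. Pairing \eqref{vec} with a solution $\xi\neq0$ shows that $\omega$ is a root of a real quadratic polynomial with positive leading coefficient. The value of this polynomial at $m\Omega$ is $-\int k^2b^2|\xi|^2r\,dr\le0$, so its roots are real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zpinch}]
Here $u=\ka v$, $F=g$ and $G=-g^2$. Let $M=\max|g|/\sqrt\rho$.

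{\bf Case 1. $v$ is not constant.} Condition $(\mathbf O)$ holds for large $\ka>0$. At least one of $\min v$ and $\max v$ differs from $v(0)$. Call it $v_*$, and take $c_0=\min W_+$ or $c_0=\max W_-$ accordingly. Every zero $r$ of $\cH(\cdot,c_0)$ satisfies
\[
|v(r)-v_*|\le2M/\ka .
\]
For large $\ka$ this forces $r>0$. Hence $g(r)\ne0$, and $(\mathbf N)$ holds. Choose a large $\ka\in(2\pi/\ell)\mathbb Z$ and apply Theorem \ref{main}.

{\bf Case 2. $v$ is constant.} This is the classical kink instability \cite{Ka}, and we include the short proof. By Galilean invariance let $v=0$, and take $m=1$. Then $T=-g^2$ and
\[
\fp_c(\xi,\xi)=c^2\int\rho\,e(\xi)\,dr+\fp_0(\xi,\xi).
\]
The function $r^3g^2$ vanishes at $r=0$ and is positive elsewhere, so $(r^3g^2)'>0$ on some interval. Take a real, smooth $\chi\not\equiv0$ with compact support in that interval, and let $\eta=2\ka\sqrt a\,\chi$. As $\ka\to\infty$,
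\begin{align*}
\fp_0(\xi,\xi)&=\int\Big\{-ag^2(\chi')^2+\Big[(g^2)'-\frac{g^2}r-\Big(\frac{2g^2}E\Big)'+4\ka^2ag^2\Big]\chi^2\Big\}dr\\
&\longrightarrow\int r^{-3}(r^3g^2)'\chi^2\,dr>0 .
\end{align*}
For every large $\ka\in(2\pi/\ell)\mathbb Z$ we can therefore define $\gamma>0$ by
\[
\gamma^2=\sup_{\xi\in X\setminus\{0\}}\frac{\fp_0(\xi,\xi)}{\int\rho\,e(\xi)\,dr}.
\]
The operator $P(i\gamma)$ is self-adjoint, and the supremum of its spectrum is $0$. So it is not invertible. By Lemma \ref{fred} it has a nontrivial kernel, which gives an unstable mode with wave numbers $(1,\ka)$.
\end{proof}

\end{document}
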